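\documentclass[pra,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Particle exchanges and uniform error bounds for the most probable
distribution with finite numbers of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At fixed particle number $N$ and energy $E$ the most probable distribution
is a set of integers, so a smooth formula describes it only up to an error.
We bound this error for equally spaced levels with regular degeneracies
$g_p$, including isotropic harmonic traps. \emph{For suitable multipliers,
every most probable occupation number lies within 2 of the integer part of
the Boltzmann formula, or within 6 of the Fermi formula, whatever $N$, $E$
and the number of levels.} For bosons in traps of dimension at least three
the error is also bounded, provided $g_p$ is replaced by $g_p-1$. Without
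this replacement it can be as large as a constant times $N^{1/3}$. If the
multipliers are instead fixed by the conventional constraint equations, the
error of the Boltzmann formula is $O(\ln^2N)$, and this order is attained.
\end{abstract}

\keywords{most probable distribution, finite numbers of particles, discrete
calculus of variations, integer optimization}
\maketitle

\section{Introduction}

This paper determines how accurately the Bose, Boltzmann and Fermi formulas
describe the \emph{most probable distribution} (MPD) of finitely many
particles on equally spaced levels. The question is old. The textbook
derivation applies Stirling's formula even to levels holding one or two
particles, an objection recorded by Tolman \cite{Tolman}. It is also
current, since thermodynamic experiments now reach down to a single trapped
atom \cite{single}.

The method of MPD maximizes the number of microstates over integer
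occupation numbers with given particle number $N$ and energy $E$. Several
authors have removed Stirling's formula from it. Niven \cite{Niven}
differentiated the exact factorials. Liu \cite{Liu} mixed forward and
backward differences, selected one combination by the size of its second
difference, and concluded that the usual formulas are exact for finite $N$.
Liang and Wang \cite{LW} used central differences. These procedures give
real numbers, with no bound on their distance from the integer maximizer.
The classical difference argument \cite{Landsberg,Everett} proves that
certain rounded formulas are MPDs, but only for the special pairs $(N,E)$
that they happen to realize. For general $(N,E)$ one has the proximity
theorems of integer programming. On levels $0,\dots,L$, the theorem of
Hochbaum and Shanthikumar \cite{HS} gives a distance of order $L^2$ between
integer and continuous optima. For a linear objective, Kuhlmann and Xu
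\cite{KX} recently found the sharp bound for two constraints, which is $L-1$
here. Such bounds are of little use in a trap, where the accessible levels
extend up to $E$.

We prove bounds that do not depend on $L$ and hold for all $N$ and $E$,
including levels that are empty or singly occupied. To our knowledge they
are the first of this kind. They give a rigorous form to the conclusion of
Ref.~\cite{Liu} for Boltzmann and Fermi systems, and correct it for Bose
systems.

Section II develops a calculus of particle exchanges. Section III uses it to
prove the uniform bounds (Theorem \ref{main}). Section IV shows what cannot
be improved and finds the sharp order of the error for the conventional
multipliers (Theorem \ref{conv}). Section V concludes.

\section{A discrete calculus of exchanges}

First, we fix the problem. The levels are $\varepsilon_p=p$ for integers
$0\le p\le L\le\infty$, with degeneracies $g_p\ge1$. Put $\sigma=1,0,-1$ for
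the Bose, Boltzmann and Fermi system respectively. The usual weights are
\begin{equation}
\Omega\{n_p\}=\prod_p\prod_{z=1}^{n_p}\Big(\sigma+\frac{h_p}{z}\Big),
\qquad h_p=g_p-\sigma ,
\end{equation}
with $n_p\le g_p$ for fermions. An MPD is any maximizer of $\Omega$ over
nonnegative integers with $\sum n_p=N$ and $\sum pn_p=E$. The $z$-th
particle in level $p$ adds $X_p(z)=\ln(\sigma+h_p/z)$ to $\ln\Omega$. We use
this formula for real $z$, setting $X_p=+\infty$ for $z\le0$ and, for
fermions, $X_p=-\infty$ for $z\ge h_p$. For a Bose ground level with $h_0=0$
we set $X_0(z)=\max(0,-\ln z)$ for $z>0$, which has the correct value $0$ at
positive integers. No other level with $h_p=0$ will occur. Each $X_p$ is
then a continuous nonincreasing map to $[-\infty,\infty]$.

Secondly, we measure the error. Given multipliers $(\alpha,\beta)$, let
\begin{equation}
x_p=\alpha+\beta p,\qquad \nu_p=\frac{h_p}{e^{x_p}-\sigma},\qquad
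y_p=n_p-\nu_p .
\end{equation}
For $D\ge0$, call $(\alpha,\beta)$ \emph{$D$-admissible} if
\begin{equation}
X_p(n_p+1+D)\le x_p\le X_p(n_p-D)\quad\text{for all }p. \label{adm}
\end{equation}
Since $X_p(\nu_p)=x_p$, for $h_p>0$ this means
\begin{equation}
-D-1\le y_p\le D. \label{band}
\end{equation}
For $h_0=0$ it implies $\alpha\ge0$, with $\alpha=0$ if $n_0\ge D+1$. When
$D=0$, condition (\ref{adm}) places $x_p$ between the forward and the
backward difference of $\ln\Omega$. Then $\{n_p\}$ maximizes
$\ln\Omega-\sum x_pn_p$ level by level, so it is an MPD for its own $N$ and
$E$. This is the classical argument \cite{Landsberg,Everett}. We need a
converse.

Thirdly, we locate the worst levels. For finite $L$, the \emph{defect} of an
MPD is the least $D$ for which an admissible pair exists. Call a level
\emph{high} if the right inequality in (\ref{adm}) is an equality, and
\emph{low} if the left one is. For $h_p>0$ these mean $y_p=D$ and
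$y_p=-D-1$.

\begin{lemma}\label{alt}
If $L$ is finite and the defect $D$ is positive, there are a $D$-admissible
pair and levels $i<j<k$ in one of two patterns: $(+)$ $i,k$ high and $j$
low, or $(-)$ $i,k$ low and $j$ high.
\end{lemma}

\emph{Proof.} Write (\ref{adm}) as $l_p\le x_p\le u_p$. Each level defines a
convex subset of the $(\alpha,\beta)$ plane. By Helly's theorem these sets
meet if every three do. For $i<j<k$ and $\theta=(k-j)/(k-i)$, the three sets
meet exactly when
\[
l_j\le\theta u_i+(1-\theta)u_k\quad\text{and}\quad
\theta l_i+(1-\theta)l_k\le u_j .
\]
These finitely many inequalities are continuous in $D$, weaken as $D$ grows,
and hold for $D\ge\max n_p$. So a least $D$ exists. If it is positive, one
inequality is an equality of finite numbers, and every admissible pair
attains the three bounds that appear in it. $\square$

\begin{lemma}\label{inf}
Let $L=\infty$ and let $h_p$ grow at most exponentially. If all sufficiently
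long truncations of the spectrum have a $D$-admissible pair, so does the
whole spectrum.
\end{lemma}

\emph{Proof.} We have $l_p\le C(1+p)$, and $u_p$ is finite only at occupied
levels. If no $u_p$ is finite, take $\alpha$ and $\beta$ large. Otherwise
let $q$ be the last level with finite $u_q$. If no $l_p$ with $p>q$ is
finite, one truncation suffices. If no $l_p$ with $p<q$ is finite, fix an
allowed $x_q$ and take $\beta$ large. In the remaining case three bounds
confine $(\alpha,\beta)$ to a compact triangle, and the admissible sets of
the truncations are nested, closed and nonempty. $\square$

Fourthly, we vary the distribution. A \emph{step} adds or removes one
particle, and its \emph{gain} is the change of $\ln\Omega-\sum x_pn_p$. For
$h_p>0$ define the increasing function
\begin{equation}
\varphi_p(y)=x_p-X_p(\nu_p+y)=\ln\frac{1+a_py}{1-b_py},\qquad
a_p=\frac1{\nu_p},\quad b_p=\frac{-\sigma}{h_p+\sigma\nu_p}, \label{phi}
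\end{equation}
where the logarithmic form applies wherever $\varphi_p$ is finite. If level
$p$ currently has excess $y$, a removal gains $\varphi_p(y)$ and an addition
gains $-\varphi_p(y+1)$. Impossible steps gain $-\infty$. An \emph{exchange}
is a sequence of steps that conserves $N$ and $E$. \emph{At an MPD no
exchange has positive total gain.}

Three remarks follow. 1. At a level currently satisfying (\ref{band}), an
addition loses at most $\varphi_p(D+1)$ and a removal loses at most
$|\varphi_p(-D-1)|$. 2. Removals from a high level and additions to a low
level will be called \emph{corrective}. They gain successively
$|\varphi_p(\pm D)|,|\varphi_p(\pm(D-1))|,\dots$, so the first $\lceil
D\rceil$ are possible and have nonnegative gain. The same conclusion holds
when $h_0=0$: a low ground level has $x_0=0$, and a high one has $x_0\ge0$
and $n_0>D$. 3. Lemma \ref{alt} is a form of Chebyshev alternation, and
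arguing by improving exchanges is standard in integer programming
\cite{HS,KX}. The new point is that exchanges of boundedly many particles
suffice if one further level absorbs the surplus energy. This resembles
Hyers' theorem that nearly additive functions are near additive ones
\cite{Hyers}, but our tolerance varies from level to level.

\section{Uniform bounds for the three distributions}

A positive sequence $g_p$ is \emph{log-concave} if $g_p^2\ge
g_{p-1}g_{p+1}$, and \emph{log-convex} if the reverse inequality holds.

\begin{theorem}\label{main}
Under the hypotheses of Table \ref{T1}, every MPD, for every $N$ and $E$,
has a $D$-admissible pair $(\alpha,\beta)$ with $D$ as listed.
\end{theorem}

\begin{table}[h]
\caption{Hypotheses and bounds. In the Bose case $\kappa>1$, $c_1>0$, and
$g_0$ is arbitrary.}
\label{T1}\centering
\begin{tabular}{|l|l|l|l|}
\hline
system & hypothesis & $\nu_p$ & $D$ \\ \hline
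Bose & $L=\infty$, $c_1p^\kappa\le g_p-1\le c_2p^\kappa$ for $p\ge1$ &
$(g_p-1)/(e^{x_p}-1)$ & $C(\kappa,c_2/c_1)$ \\ \hline
Boltzmann & $g_p$ log-concave & $g_pe^{-x_p}$ & $(3+\sqrt{17})/4<1.79$ \\ \hline
Fermi & $g_p+1$ log-concave & $(g_p+1)/(e^{x_p}+1)$ & $5$ \\ \hline
\end{tabular}
\end{table}

In an isotropic harmonic trap of dimension $r+1$, $g_p$ is a spin
multiplicity times $\binom{p+r}{r}$. For $p\ge1$ we have $g_p\ge r+1$ and
\[
g_p^2-g_{p-1}g_{p+1}=\frac{rg_p^2}{(p+1)(p+r)},\qquad
(g_p+1)^2-(g_{p-1}+1)(g_{p+1}+1)=\frac{rg_p(g_p-r+1)}{(p+1)(p+r)} .
\]
The theorem therefore covers Boltzmann and Fermi systems in every dimension,
and Bose systems in dimension at least three ($\kappa=r$).

Truncating the spectrum above $E$ does not change the MPDs. By Lemma
\ref{inf} it suffices to bound the defect for finite $L$. In this section
$D>1$ denotes that defect, and the multipliers and the levels $i<j<k$ are
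those of Lemma \ref{alt}.

\medskip\noindent\textbf{Bose system.} Put $\Gamma=c_2/c_1$, and truncate at
an $L>2E$ with $h_L>h_p$ for all $p\le E$. A high level is occupied, so in
either pattern some low level has $p\le E$. For it,
$x_p\le X_p(1+D)<X_L(1+D)\le x_L$. Hence $\beta>0$, and also $\alpha\ge0$.

For $p\ge1$ let $f_p=1/(e^{x_p}-1)$ and $V_p=\nu_p(1+f_p)$. Then
\begin{equation}
\varphi_p(y)=\ln\Big(1+\frac{y}{V_p+yf_p}\Big)
=\int_0^{y/\nu_p}\frac{(1-e^{-x_p})\,dv}{(1+v)(1+e^{-x_p}v)} \label{bphi}
\end{equation}
is concave, with slope $1/V_p$ at $0$. The integrand increases with $x_p$.
Since $D+1<2D$, it follows that
\begin{equation}
|\varphi_{r'}(\pm(D+1))|<|\varphi_r(\pm D)|\qquad\text{if }1\le r'<r
\text{ and }\nu_{r'}\ge2\nu_r, \label{P1}
\end{equation}
whenever the right side is finite. Because $(1-e^{-x})/x$ decreases and
$\alpha\ge0$, we also have
\begin{equation}
e^{\beta(q-p)}\le f_p/f_q\le(q/p)\,e^{\beta(q-p)}\qquad(1\le p\le q).
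\label{P2}
\end{equation}
Write $F_p=\varphi_p(D)=\ln(1+D/W_p)$, where $W_p=f_p(h_p+\nu_p+D)$. By
concavity of the logarithm, $F_{r'}\le\max(1,W_r/W_{r'})F_r$. Put
$C_0=\ln(2^{\kappa+1}\Gamma)$. By (\ref{P2}) there is a $C_1$, depending
only on $\kappa$ and $\Gamma$, such that
\begin{equation}
F_{r'}\le C_1F_r\qquad\text{if }r\ge1,\ |r'-r|\le r/2,\ \beta|r'-r|\le C_0 .
\label{P3}
\end{equation}

Suppose the Bose bound fails. Then there is a sequence of systems with the
same $\kappa$ and $\Gamma$ and with $D\to\infty$. Put $d=j-i$ and $d'=k-j$.
Passing to a subsequence, we may assume that the pattern is fixed and that
$d/j$ and $d'/j$ converge in $[0,\infty]$.

For fixed integers $s,t\ge0$, transfer $s$ particles between $i$ and $j$ and
$t$ particles between $k$ and $j$, always from the high level to the low
one. In pattern $(\pm)$ the energy changes by $\pm u$, where $u=sd-td'$. We
restore it by one more transfer, between an \emph{anchor} $r$ and a
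\emph{partner} $r'$, chosen from
\[
(r,r')=(j,j+u),\quad(k,k-u),\quad(i,i-u).
\]
This particle leaves the anchor if the anchor is high, and enters it if it
is low. We make the step at the partner last. For large $D$ all earlier
steps are corrective, have nonnegative gain and preserve (\ref{band}). The
partners used below lie between $1$ and $L$, because $L>2E$.

\emph{Step 1. For fixed $s,t$ and large $D$, if $-j/2\le u\le k/2$ then
$\beta|u|\le C_0$.} Use the anchor $k$ if $u>0$ and the anchor $j$ if $u<0$.
Then $r/2\le r'<r$, and (\ref{P2}) gives
$\nu_{r'}/\nu_r\ge2^{-\kappa}\Gamma^{-1}e^{\beta|u|}$. If $\beta|u|>C_0$,
this ratio exceeds $2$. By (\ref{P1}), the first step at the anchor then
gains more than the partner loses, which is impossible.

\emph{Step 2. We have $\lim d/j>0$ and $d'/j\to\infty$.} Fix an integer
$J>4C_1$. If $d/j\to0$, take $(s,t)=(J,0)$, with anchor $i$ in pattern $(+)$
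and $j$ in pattern $(-)$. If $\lim d/j>0$ and $d'/j$ is bounded, take $t=J$
and let $s$ be an integer nearest to $Jd'/d$. This $s$ is constant along a
subsequence, and $|u|\le d/2\le j/2$. Use the anchor $k$ in pattern $(+)$
and $j$ in pattern $(-)$.

In both cases the anchor $r$ is high, gives up more than $J$ particles, and
satisfies $|u|\le\min(r,j)/2$ for large $D$. By concavity its steps gain at
least $JF_r/2$. By Step 1 and (\ref{P3}), the partner loses at most
$2F_{r'}\le2C_1F_r$. The total gain is positive, a contradiction.

\emph{Step 3. The remaining case is impossible.} Take $t=0$. For every fixed
$s$ we eventually have $sd\le k/2$, so $\beta sd\le C_0$ by Step 1. Hence
$\beta d\to0$. Use the anchor $j$ and the partner $m=j+sd$, and put
$\lambda=m/j$ and $\Lambda=\lambda^{\kappa-1}/\Gamma$. Then
$(s+1)d/j\le\lambda\le s+1$. Since $\kappa>1$, we can fix $s\ge1$ so large
that eventually $\Lambda\ge3$ and $\lambda\Lambda\ge2(s+1)$. From (\ref{P2}),
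\begin{equation}
\frac{h_m}{h_j}\ge\lambda\Lambda,\qquad
\frac{f_m}{f_j}\ge\frac{1-o(1)}{\lambda},\qquad
\frac{\nu_m}{\nu_j}\ge(1-o(1))\Lambda,\qquad
\frac{V_m}{V_j}\ge(1-o(1))\frac{\Lambda}{\lambda}. \label{ratios}
\end{equation}

In pattern $(+)$, the $s+1$ additions at $j$ gain at least
$(s+1)(D-s)/V_j$. Also $\nu_j\ge D+1$, so $\nu_m\ge2(D+1)$. The removal at
$m$ therefore loses at most
\[
\ln\Big(1+\frac{D+1}{(1+f_m)(\nu_m-D-1)}\Big)\le\frac{2(D+1)}{V_m}
\le\Big(\frac23+o(1)\Big)\frac{(s+1)D}{V_j},
\]
which is less than the gain.

In pattern $(-)$, pass to a subsequence on which
$(h_j+\nu_j)/D\to\gamma\in[0,\infty]$. Suppose $\gamma>0$. By
(\ref{ratios}), $h_m+\nu_m\ge2(h_j+\nu_j)$, so $W_m/W_j\ge\eta/(s+1)$
eventually, for some fixed $\eta\in(1,2)$. The addition at $m$ loses at most
$(1+1/D)(s+1)F_j/\eta$. The removals at $j$ gain at least
$(s+1)(1-s/D)F_j$, which is larger.

If $\gamma=0$, then $h_m$ and $\nu_m$ are also $o(D)$, and we estimate
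$\ln\Omega$ directly. The additions at $i$ do not decrease it. Since
$n_m\le\nu_m+D$ and $n_j\ge D$, it changes by at least
\[
X_m(n_m+1)-(s+1)X_j(n_j-s)\ge(1-o(1))\frac{h_m}{D}-\frac{(s+1)h_j}{D-s}>0 .
\]
This contradiction proves the Bose case. Thus, for some $\alpha\ge0$ and
$\beta>0$,
\begin{equation}
\Big|n_p-\frac{g_p-1}{e^{\alpha+\beta p}-1}\Big|\le C+1\qquad(g_p\ge2),
\end{equation}
with $C=C(\kappa,\Gamma)$. If $g_0=1$, then $\alpha=0$ as soon as $n_0\ge
C+1$, which describes condensation at finite $N$.

\medskip\noindent\textbf{Boltzmann system.} Here $b_p=0$ and $a_p$ is
log-convex. The reflection $p\to L-p$ preserves the hypothesis, so assume
$d=j-i\le k-j$. Put $m=j+d$ and $\rho=1+1/D$. In pattern $(+)$ we use the
exchanges
\begin{align*}
\mathrm A_t&:\ t\text{ particles }i\to j,\text{ then one particle }
k\to k-td\quad(t=1,2),\\
\mathrm B&:\ \text{one particle }i\to j,\text{ then one particle }m\to j .
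\end{align*}
In pattern $(-)$ we use their reverses. The step at $k-td$ or $m$ is made
last, when that level still satisfies (\ref{band}).

In pattern $(+)$, the first transfer $i\to j$ gains $G>0$, where
$e^G=(1+Da_i)/(1-Da_j)$. A second such transfer has nonnegative gain. So
$\mathrm A_t$ gives $1+(D+1)a_{k-td}\ge e^G(1+Da_k)$. With log-convexity,
\[
\frac{a_m}{a_{m-td}}\le\frac{a_k}{a_{k-td}}<\rho e^{-G}.
\]
Taking $t=1,2$ shows that $a_j$ and $a_i$ both exceed $a_me^G/\rho$. The
exchange B gives $e^G[1-(D+1)a_m]\le1-(D-1)a_j$, whence
\[
(D+1)a_me^G\ge Da_i+(2D-1)a_j>(3D-1)a_me^G/\rho .
\]

In pattern $(-)$, the reverse of $\mathrm A_t$ gives
$1-(D+1)a_{k-td}<1-Da_k$. As before, $a_j$ and $a_i$ exceed $a_m/\rho$. The
reverse of B gives
\[
1+(D+1)a_m\ge\frac{(1+Da_j)(1+(D-1)a_j)}{1-Da_i}\ge1+Da_i+(2D-1)a_j .
\]

In both patterns $(D+1)\rho>3D-1$. This is $2D^2-3D-1<0$, or
$D<(3+\sqrt{17})/4$. In particular,
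\begin{equation}
\big|n_p-\lfloor g_pe^{-\alpha-\beta p}\rfloor\big|\le2\qquad\text{for all }p.
\end{equation}

\medskip\noindent\textbf{Fermi system.} The sequences
$a_p=(1+e^{x_p})/h_p$, $b_p=(1+e^{-x_p})/h_p$ and $w_p=a_p+b_p$ are
log-convex, because sums of log-convex sequences are log-convex. The map
$n_p\to g_p-n_p$, $x_p\to-x_p$ interchanges high and low levels, so assume
pattern $(+)$. Suppose $D\ge5$ and put $c=D-2$.

At a high level $\nu_r+D\le h_r-1$. Hence $b_r\le1/(c+3)$ at $r=i,k$, and by
convexity throughout $[i,k]$. On this interval $R_r=e^{\varphi_r}$ satisfies
\begin{equation}
R_r(c)=1+\frac{cw_r}{1-cb_r},\qquad
R_r(c+1)=1+\frac{(c+1)w_r}{1-(c+1)b_r}\le1+\frac{2cw_r}{1-cb_r},
\label{R}
\end{equation}
since $(c+1)/c\le4/3$ and $(1-cb_r)/(1-(c+1)b_r)\le3/2$.

To avoid adding particles to full levels, we replace $i$ and $k$ by the
nearest levels $p<j<q$ with $y_p,y_q\ge c$. Reflecting if necessary, assume
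$d=j-p\le q-j$, and put $m=j+d$. Let $\delta=-\varphi_j(-D)$ and
$\delta'=-\varphi_j(1-D)$ be the gains of the first two additions at $j$.
Write $\delta_1=\delta$ and $\delta_2=\delta+\delta'$.

Apply $\mathrm A_t$ with $p,q$ in place of $i,k$. The last step adds a
particle to $r=q-td\in[p,q)$, whose excess is then at most $c$. Indeed, this
follows from the choice of $p$ and $q$ if $r\ne p,j$. It is clear for $r=j$.
If $r=p$, then $t=2$ and two particles have already left $p$. Hence
$R_r(c+1)\ge R_q(c)R_p(c)e^{\delta_t}$, and (\ref{R}) gives
\[
\frac{2w_r}{1-cb_r}>\frac{w_q(1+ca_p)e^{\delta_t}}{(1-cb_p)(1-cb_q)} .
\]
The sequence $\ln(1-cb_r)$ is concave, so
$(1-cb_p)(1-cb_q)\le(1-cb_r)(1-cb_{p+td})$. Also
$w_m/w_{m-td}\le w_q/w_r$. With $Q=w_me^\delta(1+ca_p)$, the cases $t=1,2$
yield
\begin{equation}
Q<2w_j(1-cb_j),\qquad Q<2w_pe^{-\delta'}. \label{Q}
\end{equation}

The exchange B gives $R_p(c)e^{\delta+\delta'}R_m(-D-1)\le1$, and
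$R_m(-D-1)\ge1-(D+1)w_m$. Therefore
\begin{equation}
(D+1)Q\ge e^\delta(1+ca_p)-e^{-\delta'}(1-cb_p)
\ge e^\delta-e^{-\delta'}+cw_pe^{-\delta'} . \label{FB}
\end{equation}
By (\ref{phi}), and because $(D-1)^2\le(2D-1)c$,
\[
e^\delta-e^{-\delta'}
=w_j\Big[\frac{D}{1-Da_j}+\frac{D-1}{1+(D-1)b_j}\Big]
\ge w_j\big[2D-1-(D-1)^2b_j\big]\ge(2D-1)w_j(1-cb_j).
\]
Inserting this and (\ref{Q}) into (\ref{FB}) gives $2(D+1)>2D-1+c=3D-3$.
Thus $D<5$, contrary to our assumption. This completes the proof of Theorem
\ref{main}. $\square$

Replacing $g_p+1$ by $g_p$ lowers $\nu_p$ by less than one. So the usual
Fermi formula satisfies
\begin{equation}
\Big|n_p-\frac{g_p}{e^{\alpha+\beta p}+1}\Big|<6\qquad\text{for all }p.
\end{equation}

\section{Limits of exactness with finite numbers of particles}

First, \emph{$D$ cannot be taken to be zero.} Consider the Boltzmann system
with $L=\infty$, $g_p=1$, $N=6$ and $E=9$. The values $\prod n_p!=1$ and $2$
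require $E\ge15$ and $E\ge10$, while $(1,2,2,1)$ attains $4$. So the nonzero
occupations of every MPD are $2,2,1,1$ in some order. A $0$-admissible pair
would need $\beta>0$, and then $n_{p+1}<\nu_p\le n_p+1$. The distribution
would be nonincreasing, hence equal to $(2,2,1,1)$, which has energy $7$.

Secondly, \emph{some hypothesis on the degeneracies is necessary.} Consider
the Boltzmann system with $L\ge3$, $N=L$ and $E=2L-1$. Let $g_0=g_1=g$ and
$g_L=g'$, with all other degeneracies equal to $1$. For $g'\gg g\gg1$ the
MPD has $n_1=L-1$ and $n_L=1$. Admissibility requires $\nu_0,\nu_L\le D+2$,
so
\[
L-1-D\le\nu_1\le(D+2)(g/g')^{1/L}.
\]
As $g'\to\infty$, the defect eventually exceeds any number below $L-1$.

Thirdly, \emph{the usual Bose formula has an unbounded error.} In the
three-dimensional trap $g_p=(p+1)(p+2)/2$. Take $\alpha=0$, $\beta=1/\tau$,
$n_0=0$ and $n_p=\lfloor\nu_p\rfloor$ for $p\ge1$. The pair $(\alpha,\beta)$
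is $0$-admissible, so this is an MPD. As $\tau\to\infty$ it has
$N=O(\tau^3)$, and $n_p=\tau(g_p-1)/p+O(1)$ for fixed $p\ge1$. Suppose that,
along some sequence, multipliers $x_p'=\alpha'+\beta'p$ gave
$g_p/(e^{x_p'}-1)=n_p+o(\tau)$ for $p=1,2,3$. Then $\tau x_p'$ would tend to
$pg_p/(g_p-1)$, that is, to $3/2$, $12/5$ and $10/3$. These numbers are not
in arithmetic progression. So the formula selected in Ref.~\cite{Liu} errs
by at least a constant times $N^{1/3}$, for every choice of multipliers. It
does remain the exact grand canonical mean, which is a different quantity
from the MPD.

Finally, the multipliers in Theorem \ref{main} are adapted to the MPD.
Conventionally one chooses $\bar n_p=g_pe^{-\bar\alpha-\bar\beta p}$ to
satisfy $\sum\bar n_p=N$ and $\sum p\bar n_p=E$. The cost of this choice is
as follows.

\begin{theorem}\label{conv}
For a Boltzmann system with log-concave degeneracies, whenever $\bar n_p$
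exists, every MPD satisfies
\[
\max_p|n_p-\bar n_p|\le C\ln^2(N+1)
\]
with an absolute constant $C$. The order $\ln^2N$ cannot be lowered.
\end{theorem}

\emph{Proof.} Below, $C$ and $c$ denote positive absolute constants. Let
$v_p$ be a summable log-concave sequence with maximum $M$ at $p_*$, and call
$T=\sum v_p/M\ge1$ its width. Unimodality gives $v_p\le M/3$ at distance
$\lceil3T\rceil$ from $p_*$. Log-concavity then gives
\begin{equation}
v_p\le Me^{1-|p-p_*|/(4T)} . \label{tail}
\end{equation}
Let $\pi_p=v_p/(MT)$ have mean $\mu$ and variance $S$. By (\ref{tail}),
$|\mu-p_*|\le CT$ and $|p-\mu|\pi_p\le C$. For $T\ge4$, Chebyshev's
inequality gives $S\ge cT^2$. For all $T$,
\[
|p-\mu|\pi_p\le\sum_{q,q'}|q-q'|\pi_q\pi_{q'}
\le\sum_{q,q'}(q-q')^2\pi_q\pi_{q'}=2S .
\]
Now parametrize the family $\pi_p\propto g_pe^{-\beta p}$ by its mean. The
preceding estimates give
\begin{equation}
\Big|\frac{d\pi_p}{d\mu}\Big|=\frac{|p-\mu|\pi_p}{S}\le\frac{C}{T^2}.
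\label{ode}
\end{equation}
Since $1/T=\max\pi_p$, the width is $C$-Lipschitz in $\mu$.

Take $\nu_p$ from Theorem \ref{main}, so that $-3<n_p-\nu_p<2$. Put
$M=\sup\nu_p$, and let $K$ be a large absolute constant.

\emph{Case $M\ge K$.} Since $\nu_p<3$ for $p>E$, the sequence $\nu_p$ is
summable, and we take $v=\nu$ above. Let $\ell\ge1$ be least with
$\nu_{p_*+\ell}<1$, so $\ell\le CT\ln M$. If there is no such $\ell$, the
spectrum ends within that distance of $p_*$. No level $q>p_*+2\ell$ is
occupied. Otherwise, move one particle from $p_*$ to $p_*+\ell$ and one from
$q$ to $q-\ell$. Each receiving level held at most two particles, and $g_p$
is log-concave, so $\Omega$ would be multiplied by at least $n_{p_*}/9>1$.
The same argument applies to the left of $p_*$. Together with (\ref{tail}),
this gives
\[
\sum_p|n_p-\nu_p|\le CT\ln M,\qquad
\sum_p|p-\mu||n_p-\nu_p|\le CT^2\ln^2M .
\]
Thus $|N-MT|\le CT\ln M$ and $|E/N-\mu|\le CT\ln^2M/M$. For large $K$, the
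width stays above $T/2$ as the mean moves from $\mu$ to $E/N$. By
(\ref{ode}),
\[
|\bar n_p/N-\pi_p|\le\frac{C\ln^2M}{MT}.
\]
Hence $|\bar n_p-\nu_p|\le C\ln^2M$. Since $M\le N+3$, the bound follows.

\emph{Case $M<K$.} Now $n_p\le K+2$ for all $p$, so it suffices to bound
$\bar M=\max\bar n_p$. Suppose $\bar M$, and hence $N$, is large. The
particles then have mean absolute distance at least $cN$ from $E/N$. Their
signed distances sum to zero, so there are occupied levels $p\le E/N-cN$ and
$q\ge E/N+cN$. The sequence $\bar n$ has width $N/\bar M$, and its mode
$p_*$ lies within $CN/\bar M$ of $E/N$. So $p<p_*<q$, and (\ref{tail}) gives
$\bar n_p,\bar n_q\le\bar Me^{1-c\bar M}$. Move a particle from each of $p$
and $q$ to the levels $p_*$ and $r=p+q-p_*$. Since
$\bar n_r\ge\min(\bar n_p,\bar n_q)$, this multiplies $\Omega$ by at least
\[
\frac{\bar M\bar n_r}{\bar n_p\bar n_q(K+4)^2}\ge
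\frac{e^{c\bar M-1}}{(K+4)^2}.
\]
This cannot exceed $1$, so $\bar M\le C$.

\emph{Sharpness.} Take $L=\infty$ and $g_p=1$. Let $n_p=2^{J-p}-1$ for
$p\le J$ and $n_p=0$ otherwise. This is an MPD, because $\nu_p=2^{J-p}$ is
$0$-admissible. Here $N=2^{J+1}-J-2$ and $E=N-J(J+1)/2$. The conventional
solution is geometric, with $\bar n_0=N^2/(N+E)$. Therefore
\[
\bar n_0-n_0=\frac{J(J-3)}8+o(1)\sim\frac18(\log_2N)^2 .\qquad\square
\]

\section{Conclusions and discussions}

Forward and backward differences need not be chosen between, since together
they bracket the multiplier $x_p$. For equally spaced levels with regular
degeneracies, widening this bracket by a bounded number of particles
captures every most probable distribution, for all $N$ and $E$. The usual
Boltzmann and Fermi formulas are thus accurate to a few particles per level.
The Bose formula has bounded error after $g_p$ is replaced by $g_p-1$. With
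the conventional multipliers, the worst error of the Boltzmann formula is of
order $\ln^2N$.

Several questions remain open. We do not claim that the constants in Table
\ref{T1} are optimal, and the Bose constant has not been made explicit. The
two-dimensional Bose trap ($\kappa=1$) is not covered, because Step 3
requires $\kappa>1$. Theorem \ref{conv} is proved only for Boltzmann
statistics. Spectra with irregular gaps or degeneracies, such as that of a
cubic box, would need further arithmetic input, as the second example of
Section IV indicates.

\end{document}
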